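# Prime spectrum and stability of odometers: finite rank and the congruence subgroup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurder and Lukina proved that odometers of virtually nilpotent groups with finite prime spectrum are stable, and asked for which groups this holds. For the prime spectrum of the discriminant, we show that a finitely generated linear group has this property exactly when it has finite rank. For the prime spectrum of the odometer itself, we show that an arithmetic group not of type $A_1$ has this property exactly when it has the congruence subgroup property, under the usual Margulis–Platonov hypothesis. We also show that every finitely generated linear group that is not virtually abelian has a continuum of inequivalent free wild odometers.

## 1. Introduction

An *odometer* is a minimal equicontinuous action of a countable group $\Gamma$ on a Cantor set $X$. The monodromy action of a solenoidal manifold is an example. The closure $\mathfrak G$ of the image of $\Gamma$ in $\mathrm{Homeo}(X)$ is profinite, and a point stabilizer $\mathfrak D\le\mathfrak G$ is called the *discriminant*. The *Steinitz order* of $X$ is the supernatural number $\xi(X)=[\mathfrak G:\mathfrak D]$. The *prime spectra* $\pi(X)$, $\pi(\mathfrak D)$ and $\pi(\mathfrak G)$ are the sets of primes dividing $\xi(X)$, $|\mathfrak D|$ and $|\mathfrak G|$.

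The odometer is *stable* if there is $\varepsilon>0$ with the following property: whenever $W$ is open of diameter less than $\varepsilon$, an element of $\mathfrak G$ that is the identity on a nonempty open subset of $W$ is the identity on $W$. Otherwise it is *wild*.

We consider three properties of a group $\Gamma$:

- $(S_D)$: every $\Gamma$-odometer with $\pi(\mathfrak D)$ finite is stable.
- $(S_X)$: every $\Gamma$-odometer with $\pi(X)$ finite is stable.
- $(S_G)$: every $\Gamma$-odometer with $\pi(\mathfrak G)$ finite is stable.

Each of the first two implies the third.

### Previous results

Hurder and Lukina [HL1] showed that $\xi(X)$, up to finite factors, is a homeomorphism invariant of solenoidal manifolds; see also [HL4]. Their main result on the dynamical meaning of these invariants is that **finitely generated virtually nilpotent groups have $(S_D)$ and $(S_X)$** ([HL1, Theorem 1.12] and [HL2, Theorem 1.2]). This is the theorem we improve. They observed that it fails for weakly branch groups, and asked which classes of groups have $(S_X)$ [HL2, Question 1.6].

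They also constructed uncountably many topologically free wild odometers of the Heisenberg group [HL1, Theorem 1.14], and predicted that every finitely generated torsion-free nonabelian nilpotent group has a wild odometer [HL1, Remark 5.8]. Other wild odometers were constructed for finite-index subgroups of $\mathrm{SL}_n(\mathbb Z)$ in [HL3], and from products and wreath products in [ABLN].

### New results

A group has *finite rank* if, for some $r$, every finitely generated subgroup is generated by $r$ elements. For profinite groups we use closed subgroups and topological generation. "Linear" means linear over some field, of any characteristic.

**Theorem A.** Let $X$ be an odometer, and let $\pi$ be either $\pi(\mathfrak D)$ or $\pi(X)$. If $\pi$ is finite and the Sylow $p$-subgroups of $\mathfrak G$ have finite rank for $p\in\pi$, then $X$ is stable. In particular, every countable group of finite rank has $(S_D)$ and $(S_X)$.

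This covers all virtually polycyclic groups and the solvable Baumslag–Solitar groups. The next two theorems determine how far such a result can extend.

**Theorem B.** A finitely generated linear group has $(S_D)$ if and only if it has finite rank. If it is virtually solvable, then $(S_X)$ and $(S_G)$ are also equivalent to finite rank.

For Theorem C, let $\mathbf G$ be an absolutely almost simple, simply connected group over a number field $k$. Let $S$ be a finite set of places containing the archimedean ones. Assume that $\prod_{v\in S}\mathbf G(k_v)$ is noncompact and that $\mathbf G$ is isotropic at each finite $v\in S$. For a finite place $w$, let $\mathbb F_w$ be the residue field, of order $q_w$ and characteristic $p_w$.

We assume the Margulis–Platonov description (MP) of the normal subgroups of $\mathbf G(k)$. Published proofs cover all isotropic groups, and all anisotropic groups except some of types ${}^2A_n$, ${}^{3,6}D_4$ and $E_6$ [PR2, §3.5]. The preprint [O] announces the general case, which would make this assumption automatic.

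**Theorem C.** Let $\Gamma\le\mathbf G(k)$ be an $S$-arithmetic subgroup.

1. $\Gamma$ has $(S_G)$ if and only if the $S$-congruence kernel of $\mathbf G$ is finite.
2. If $\mathbf G$ is not of type $A_1$, then $\Gamma$ has $(S_X)$ if and only if the congruence kernel is finite.
3. In type $A_1$, $\Gamma$ has $(S_X)$ if and only if the congruence kernel is finite and the largest prime factor of $q_w+1$ tends to infinity as $q_w\to\infty$.

For example, $\mathrm{SL}_n(\mathbb Z)$ with $n\ge3$ has $(S_X)$ but not $(S_D)$. The group $\mathrm{SL}_2(\mathbb Z[1/2])$ has $(S_G)$, and if it has $(S_X)$ then there are only finitely many Mersenne primes.

**Theorem D.** A finitely generated linear group has a wild odometer if and only if it is not virtually abelian. In that case it has $2^{\aleph_0}$ *free* wild odometers, no two of which are return equivalent.

This proves the prediction of [HL1, Remark 5.8]. Homeomorphic solenoidal manifolds have return equivalent monodromy actions [CHL]. So a closed manifold whose fundamental group is linear and not virtually abelian is the base of $2^{\aleph_0}$ pairwise non-homeomorphic wild solenoidal manifolds with all leaves simply connected.

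Finally, for nilpotent groups we find exactly which Steinitz orders force stability.

**Theorem E.** Let $\Gamma$ be finitely generated and nilpotent. Let $\mu_p$ be the least $j$ such that $\Gamma$ has a non-normal subgroup of index $p^j$, or $\infty$ if there is none. Then $\prod_p p^{\chi(p)}$ is the Steinitz order of a wild $\Gamma$-odometer if and only if, for infinitely many $p$, we have $\mu_p<\infty$ and $\chi(p)\ge\mu_p$.

Always $\mu_p\ge2$, and for the Heisenberg group $\mu_p=2$ for every $p$.

We do not characterize $(S_X)$ for all finitely generated groups. Theorem C shows that deciding it for all linear groups would include deciding the congruence subgroup problem.

## 2. Wild subgroups

Subgroups of profinite groups are understood to be closed. A subgroup is *locally normal* if its normalizer is open. For a subgroup $D$ of a profinite group $G$ and an open subgroup $U$, put
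$$D_U=\bigcap_{u\in U}uDu^{-1}.$$
These groups increase as $U$ shrinks. Call $D$ *tame* if there is a largest one, and *wild* otherwise.

Each $D_U$ is locally normal, and each locally normal subgroup contained in $D$ lies in some $D_U$. Hence $D$ is wild if and only if the following holds.

> **(W)** For every open $U\le G$ there are a locally normal subgroup $H\le D$ and $u\in U$ with $uHu^{-1}\not\le D$.

In particular, a wild subgroup has infinite index.

**Lemma 1.** Let $\Gamma$ map densely to a second countable profinite group $G$, and let $D\le G$ have infinite index. The odometer $G/D$ is stable if and only if $D$ is tame.

*Proof.* Here $\mathfrak G=G/D_G$ and $\mathfrak D=D/D_G$. Let $x$ be the base point. The clopen sets $Ux$ form a neighborhood basis at $x$, and $D_U$ is the pointwise stabilizer of $Ux$. If the odometer is stable and $\operatorname{diam}Ux<\varepsilon$, then $D_V=D_U$ for all open $V\le U$.

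Conversely, let $D_U$ be largest. We may take $U$ normal. Let $\varepsilon$ be a Lebesgue number of the partition into $U$-orbits. Suppose that $\operatorname{diam}W<\varepsilon$ and that $g$ is the identity near a point $hx\in W$. Then $h^{-1}gh$ lies in some $D_V$, hence in $D_U$. So $g$ is the identity on $hUx=Uhx\supseteq W$. ∎

**Lemma 2.** Let $\Gamma_0$ have finite index in a finitely generated group $\Gamma$, and let $X_0=\widehat{\Gamma}_0/D$ be a wild odometer. Then the induced odometer $\widehat\Gamma/D$ is wild and return equivalent to $X_0$. Induction preserves freeness and finiteness of $\pi(\mathfrak G)$.

*Proof.* Condition (W) is the same in $\widehat\Gamma_0$ and in $\widehat\Gamma$. The induced space is a disjoint union of $n=[\Gamma:\Gamma_0]$ translates of $X_0$, and the stabilizer of $X_0$ is $\Gamma_0$. This gives return equivalence and the claim about freeness. The new closure group embeds in the wreath product of the old one with $\mathrm{Sym}(n)$. ∎

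Call a second countable profinite group $G$ *rich* if every open normal subgroup $U$ contains a finite locally normal subgroup $F$ that is not normalized by $U$. We call such $F$ *witnesses*. Open subgroups of rich groups are rich. The next lemma abstracts the product constructions of [HL1, HL3, ABLN].

**Lemma 3.** A rich group has $2^{\aleph_0}$ pairwise non-conjugate wild subgroups, each a Cartesian product of witnesses. The witnesses may be taken from any family containing one for each $U$.

*Proof.* Choose inductively open normal subgroups $U_1\ge U_2\ge\cdots$ with trivial intersection, witnesses $F_n\le U_n$, and elements $f_n\in F_n$, $u_n\in U_n$ with $u_nf_nu_n^{-1}\notin F_n$. A finite locally normal subgroup has open centralizer. So we can take $U_{n+1}$ small enough that
$$[U_{n+1},F_n]=1,\qquad U_{n+1}\cap F_n=1,\qquad u_nf_nu_n^{-1}\notin F_nU_{n+1}.$$

For $J\subseteq\mathbb N$, multiplication embeds $\prod_{n\in J}F_n$ as a subgroup $D_J$ of $G$, and
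$$D_J\cap U_n=\prod_{m\in J,\ m\ge n}F_m\le F_nU_{n+1}.$$
Thus $u_nf_nu_n^{-1}\notin D_J$, and $D_J$ satisfies (W) whenever $J$ is infinite. Moreover, $n\in J$ exactly when $D_J\cap U_n\not\le U_{n+1}$. So the conjugacy class of $D_J$ determines $J$. ∎

## 3. Groups of finite rank

**Proof of Theorem A.** First let $\pi=\pi(\mathfrak D)$. As in [HL1], we show that every chain $H_1\le H_2\le\cdots$ of subgroups of $\mathfrak D$ terminates. This makes $\mathfrak D$ tame.

For $p\in\pi$, choose nested Sylow $p$-subgroups $P_n$ of $H_n$. The closure $P$ of their union is a pro-$p$ subgroup of $\mathfrak G$, so it is finitely generated. Its Frattini subgroup $\Phi(P)$ is therefore open. For large $n$ we get $P=P_n\Phi(P)$, and hence $P=P_n$. Since $\pi$ is finite, the index $[H_{n+1}:H_n]$ is eventually divisible by no prime. So the chain terminates.

Now let $\pi=\pi(X)$. For $p\in\pi$, let $P_p$ be a Sylow $p$-subgroup of $\mathfrak G$. Choose an open normal subgroup $N$ with $N\cap P_p\le\Phi(P_p)$ for all $p\in\pi$.

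Tate's theorem [Hu, IV.4.7] says that a normal subgroup of a finite group has a normal $p$-complement if its intersection with a Sylow $p$-subgroup $P$ of the whole group lies in $\Phi(P)$. Applying it to the finite quotients of $\mathfrak G$, we see that $N$ has a normal $p$-complement $N_p$ for each $p\in\pi$.

The group $O=\bigcap_{p\in\pi}N_p$ is normal in $\mathfrak G$, and its order is divisible by no prime in $\pi$. The index $[O\mathfrak D:\mathfrak D]$ divides both $|O|$ and $\xi(X)$, so $O\le\mathfrak D$. Since $\mathfrak G$ acts faithfully, $O=1$. Thus $N$ is a pro-$\pi$ group. It follows that $\pi(\mathfrak G)$ is finite and that all Sylow subgroups of $\mathfrak G$ have finite rank. The first case now applies.

The last assertion holds because a profinite group with a dense subgroup of finite rank has finite rank [DDMS, §3.2]. ∎

**Proof of Theorem E.** Write $\widehat\Gamma=\prod_pG_p$ as the product of its Sylow subgroups. Every subgroup has the form $D=\prod_pD_p$. Put $[G_p:D_p]=p^{\chi(p)}$. If the stated condition fails, then $D_p$ is normal for almost all $p$. The discriminant then has finite spectrum, and Theorem A gives stability.

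Conversely, suppose the condition holds on an infinite set $J$ of primes. Then $\Gamma$ is not virtually cyclic, for otherwise $[\Gamma,\Gamma]$ would be finite and almost all $G_p$ abelian. Hence every finite-index subgroup of $\Gamma$ maps onto $\mathbb Z^2$.

For $p\in J$, take a non-normal $H\le G_p$ of index $p^{\mu_p}$, and $h\in H$ with a conjugate outside $H$. Since $H$ maps onto $\mathbb Z_p^2$, there is an epimorphism $\varphi:H\to\mathbb Z_p$ killing $h$. Put
$$D_p=\varphi^{-1}\bigl(p^{\chi(p)-\mu_p}\mathbb Z_p\bigr),\qquad\text{where }p^\infty\mathbb Z_p=0.$$
This subgroup has index $p^{\chi(p)}$ and is normalized by $H$. It is not normal in $G_p$, since $h\in D_p\le H$.

For $p\notin J$, let $D_p$ be the preimage of $p^{\chi(p)}\mathbb Z_p$ under an epimorphism $G_p\to\mathbb Z_p$. Every open subgroup of $\widehat\Gamma$ contains almost all $G_p$, so $\prod_pD_p$ satisfies (W). ∎

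## 4. Linear groups

We use three standard facts about a finitely generated linear group $\Gamma$.

- **(L1)** $\Gamma$ is virtually residually a finite $\ell$-group for some prime $\ell$ [We, Chapter 4].
- **(L2)** If $\Gamma$ is virtually solvable, some finite-index subgroup has nilpotent commutator subgroup (Lie–Kolchin–Mal'cev; [We, Chapter 3]).
- **(L3)** If $\Gamma$ is not virtually solvable, some finite-index subgroup has infinitely many non-isomorphic nonabelian finite simple quotients (the Lubotzky alternative; [LS, Window 9], [LY, Proposition 3.1]).

The property in (L3) passes to further finite-index subgroups, since a finite-index normal subgroup maps onto all sufficiently large simple quotients.

The next lemma is of a familiar kind, going back to work of Groves on solvable groups.

**Lemma 4.** Let $\Gamma$ be finitely generated and not virtually nilpotent, with $N=[\Gamma,\Gamma]$ nilpotent. There are a global field $k$ and a homomorphism $\rho:\Gamma\to k\rtimes k^\times$ whose image contains the translation by $1$ and has infinite linear part $\Lambda\le k^\times$. If $\Gamma$ has infinite rank, $k$ can be taken of positive characteristic.

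*Proof.* Put $Q=\Gamma/N$, $R=\mathbb Z[Q]$ and $M=N/[N,N]$. The $R$-module $M$ is finitely generated, so it has a finite filtration with factors $R/\mathfrak p$, where $\mathfrak p\in\operatorname{Supp}M$. We first find $\mathfrak p\in\operatorname{Supp}M$ such that $k=\operatorname{Frac}(R/\mathfrak p)$ is a global field in which $Q$ has infinite image.

Suppose some $R/\mathfrak p$ with $\mathfrak p\in\operatorname{Supp}M$ is infinite and of positive characteristic. Enlarge $\mathfrak p$ so that $R/\mathfrak p$ has dimension one. Then $k$ is a global function field. The image of $Q$ spans $R/\mathfrak p$, so it is infinite.

Otherwise, each such $R/\mathfrak p$ is finite or lies in a number field. Indeed, by Noether normalization, a finitely generated domain of characteristic zero and positive transcendence degree has an infinite quotient domain of positive characteristic. So $M$ has finite rank. The lower central factors of $N$ are quotients of tensor powers of $M$, so $N$ and $\Gamma$ have finite rank too.

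In this second case, suppose $Q$ had finite image in every factor $R/\mathfrak p$ of the filtration. Then a finite-index subgroup $\Gamma_1\ge N$ would be nilpotent modulo $[N,N]$, hence nilpotent by Hall's criterion [Ha]. This is excluded, so again a suitable $\mathfrak p$ exists.

By Nakayama's lemma there is a nonzero $R$-homomorphism $\varphi:M\to k$. Scale it so that $1\in\varphi(M)$. Some element of the abelian group $Q$ acts on $k$ by a scalar other than $1$, so $H^2(Q,k)=0$. Hence the pushout along $\varphi$ of
$$1\to M\to\Gamma/[N,N]\to Q\to1$$
splits. This gives $\rho$. ∎

**Lemma 5.** If $k$ has characteristic $p>0$ in Lemma 4, then $\Gamma$ does not have $(S_G)$.

*Proof.* Choose a place $v$, with completed valuation ring $\mathcal O$, such that $\rho(\Gamma)\le\mathcal O\rtimes\mathcal O^\times$. The closure $G$ of $\rho(\Gamma)$ is virtually pro-$p$. It suffices to find a wild subgroup of $G$.

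Let $A=G\cap\mathcal O$ be the group of translations. Since $\Lambda$ is infinite, it contains an element $1+t$ with $t\ne0$ and $v(t)>0$. Then $A\supseteq\mathbb F_p[t]$. Let $s=\operatorname{ord}_p(v(t))$, where $\operatorname{ord}_p$ is the $p$-adic valuation on $\mathbb Z$. For even $n\ge2$, define the additive group
$$H_n=A\cap\bigl\{t^{p^n}y^{p^{s+n+1}}:y\in\mathcal O\bigr\}.$$
It contains $t^{p^n}$. It is invariant under the subgroup of $p^{s+n+1}$-th powers in $\overline\Lambda$, which is open because $\Lambda$ is finitely generated. So $H_n$ is locally normal.

Every nonzero $x\in H_n$ satisfies $\operatorname{ord}_p(v(x))=s+n$. Nonzero elements of different $H_n$ therefore have different valuations. Let $D$ be the closure of the sum of these $H_n$. Then every nonzero $x\in D$ satisfies
$$\operatorname{ord}_p(v(x))\equiv s\pmod2. \tag{1}$$

Take $u\in G$ with linear part $1+t$. It lies in a pro-$p$ subgroup, so $u^{p^j}\to1$. Conjugation by $u^{p^{n-1}}$ sends $t^{p^n}\in H_n$ to
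$$t^{p^n}+t^{p^{n-1}(p+1)}.$$
The second summand violates (1), so the sum is not in $D$. Thus $D$ satisfies (W). ∎

**Proof of Theorem B.** Finite rank implies all three properties by Theorem A. If $\Gamma$ is virtually solvable of infinite rank, then (L2) and Lemmas 4, 5 and 2 show that $(S_G)$ fails. Hence all three properties fail.

It remains to disprove $(S_D)$ when $\Gamma$ is not virtually solvable. Take $\Gamma_0$ as in (L3) and normal in $\Gamma$. Let $N$ be the intersection of the kernels of all epimorphisms from $\widehat\Gamma_0$ onto nonabelian finite simple groups. Then $N$ is normal in $\widehat\Gamma$. The group $G=\widehat\Gamma/N$ has an open subgroup that is an infinite product $\prod_iS_i$ of nonabelian finite simple groups.

Any open normal $U\le G$ contains some $S_i$, and a subgroup of order $2$ in $S_i$ is a witness for $U$. By Lemma 3, $G$ has a wild pro-$2$ subgroup $D$. The wild odometer $G/D$ has $\pi(\mathfrak D)=\{2\}$. ∎

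To obtain free actions we need a different consequence of Lemma 4.

**Lemma 6.** Let $\Gamma$ be as in Lemma 4 and let $\ell$ be a prime. Then $\Gamma$ maps densely to a rich group with witnesses of order prime to $\ell$.

*Proof.* We claim there is a constant $c$ such that, for each finite set $\Sigma$ of primes, the $\Sigma$-part of $q_w-1$ is at most $c$ for infinitely many places $w$ of $k$.

If $k$ is a function field with constant field $\mathbb F_q$, use places of large prime degree $n$. Such places exist, and the $\Sigma$-part of $q^n-1$ then divides $q-1$.

If $k$ is a number field, put $e=[k:\mathbb Q]!$. By Dirichlet's theorem there are infinitely many primes $p$ with $p\equiv3\pmod{4^e}$ and $p\equiv2\pmod{r^{2e}}$ for all odd $r\in\Sigma$. The $\Sigma$-part of $p^e-1$ then divides $(2^e-1)(3^e-1)$. Since $q_w-1$ divides $p^e-1$ for $w\mid p$, the claim follows.

For almost all $w$ we can reduce $\rho$ modulo $w$. Let $H_w\le\mathbb F_w\rtimes\mathbb F_w^\times$ be the image and $\Lambda_w$ its linear part. Since $\Lambda$ has an element of infinite order, $|\Lambda_w|\to\infty$.

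Choose distinct places $w_i$ and primes $r_i$ inductively. Let $\Sigma_i$ consist of $\ell$, the primes at most $c$, the characteristic of $k$ if it is positive, and the primes dividing $|H_{w_j}|$ for $j<i$. Choose $w_i$ as in the claim for $\Sigma_i$, with $|\Lambda_{w_i}|>c$. In the number field case, require also that $p_{w_i}\notin\Sigma_i$. Then $|\Lambda_{w_i}|$ has a prime divisor $r_i\notin\Sigma_i$.

The prime $r_i$ divides $|H_{w_j}|$ only for $j=i$. For $j<i$ this is the definition of $\Sigma_i$. For $j>i$ we have $r_i\in\Sigma_j$ and $r_i>c$, so $r_i\nmid q_{w_j}(q_{w_j}-1)$.

Let $G$ be the closure of the image of $\Gamma$ in $\prod_iH_{w_i}$, and let $F_i$ be a Sylow $r_i$-subgroup of $G$. It is nontrivial and supported in coordinate $i$, so it is finite and locally normal.

Let $U$ be open and normal in $G$. It contains $F_i$ for large $i$. The translations in $\rho(\Gamma)$ form an infinite group, so $U$ also contains the image $\tau$ of a translation by some $a\ne0$. For large $i$, $a$ is nonzero modulo $w_i$. If $1\ne f\in F_i$, then $[f,\tau]$ is a nontrivial translation in coordinate $i$, and so does not lie in $F_i$. Thus $F_i$ is a witness for $U$. ∎

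**Proof of Theorem D.** Suppose a profinite group has an open abelian subgroup $A$. For open $U\le A$, the groups $D_U$ lie between $D\cap A$ and $D$, so there are finitely many of them. Hence all odometers of virtually abelian groups are stable.

Now suppose $\Gamma$ is not virtually abelian. By Lemma 2 and (L1)–(L3), we may assume that $\Gamma$ is residually a finite $\ell$-group and that one of the following cases holds. In each, $\Gamma$ maps densely to a rich group $G$ with witnesses of order prime to $\ell$.

1. *$\Gamma$ has infinitely many non-isomorphic nonabelian finite simple quotients $S_i$.* Take $G=\prod_iS_i$, with witnesses of prime order other than $\ell$ in the factors.
2. *$\Gamma$ is as in Lemma 4.* Use Lemma 6.
3. *$\Gamma$ is torsion-free, nilpotent and nonabelian.* By Gruenberg's theorem it is residually a finite $p$-group for every $p$, so it has a nonabelian finite $p$-quotient $P_p$. For odd $p$, Dedekind's theorem gives a non-normal subgroup of $P_p$. These subgroups are witnesses in $G=\prod_{p\ne2,\ell}P_p$.

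Lemma 3 gives $2^{\aleph_0}$ non-conjugate wild subgroups $D\le G$ of order prime to $\ell$. Let $\Gamma_\ell$ be the pro-$\ell$ completion, and let $G^+$ be the closure of the diagonal image of $\Gamma$ in $G\times\Gamma_\ell$. By Goursat's lemma, the quotient of $G$ by $\{g:(g,1)\in G^+\}$ is pro-$\ell$. Hence $D\times1\le G^+$.

The projection $G^+\to G$ is onto and open, so the subgroups $D\times1$ are wild and pairwise non-conjugate in $G^+$. The odometers $G^+/(D\times1)$ are therefore wild and pairwise non-conjugate. They are free because they map equivariantly onto $\Gamma_\ell$.

Finally, a return equivalence class contains only countably many conjugacy classes of $\Gamma$-odometers. Indeed, by [HL1, §2.2], an odometer return equivalent to $X$ is induced from a finite-index subgroup $\Delta\le\Gamma$ acting on a clopen set $W\subseteq X$ through a homomorphism to the countable holonomy group of $W$. Since $\Gamma$ is finitely generated, there are only countably many choices of $W$, $\Delta$ and the homomorphism. ∎

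## 5. Arithmetic groups

We keep the hypotheses of Theorem C. The group $\Gamma$ is finitely generated. Let $E$ be the $S$-arithmetic completion of $\mathbf G(k)$. It is locally compact and totally disconnected, and the closure of $\Gamma$ is the open subgroup $\widehat\Gamma$. By strong approximation there is an exact sequence
$$1\to C\to E\to\mathbf G(\mathbb A_S)\to1,$$
where $\mathbb A_S$ is the ring of adeles outside $S$ and the profinite group $C$ is the congruence kernel.

From now on, all places lie outside $S$. For a finite set $T$ of places, write $\mathbf G(\mathbb A_S)=G_T\times G^T$, where $G_T=\prod_{v\in T}\mathbf G(k_v)$. Let $E_T$ and $E^T$ be the preimages of these factors in $E$, written $E_v$ and $E^v$ when $T=\{v\}$. Let $\mathcal A$ be the finite set of places at which $\mathbf G$ is anisotropic. We use the following known facts.

- **(F1)** For $v\notin\mathcal A$, every proper normal subgroup of $\mathbf G(k_v)$ is central [PlR1, §7.2]. So this group is perfect, and has no proper finite-index subgroup and no proper open normal subgroup.
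- **(F2)** The group $C_1=\overline{[E,C]}$ has finite index in $C$. This follows from finiteness of the metaplectic kernel [PR2, §§3.3–3.6].
- **(F3)** If $T\supseteq\mathcal A$ is finite and $K\le G_T$ is compact and open, then the natural map from the profinite completion of $\mathbf G(k)\cap K$ to $K$ is an isomorphism. This is the semi-local congruence subgroup theorem ([PR1, §9]; see also [PR3]). It is our only use of (MP).
- **(F4)** Almost all places $w$ are *good*, in the following sense. The group $\mathbf G(\mathcal O_w)$ maps onto $\mathbf G(\mathbb F_w)$ with pro-$p_w$ kernel, and $\mathbf G(\mathbb F_w)$ is a quasisimple group of Lie type, generated by its $p_w$-elements, with trivial Schur multiplier ([PlR1, §3.3], [GLS, §§2.2, 6.1]).

For good $w$, every nontrivial finite quotient of $\mathbf G(\mathcal O_w)$ thus has order divisible by $p_w$. Also $H^i(\mathbf G(\mathcal O_w),\mathbb F_p)=0$ for $i=1,2$ and $p\ne p_w$.

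### 5.1. Infinite congruence kernel

**Proposition 7.** If $C$ is infinite, then $\Gamma$ does not have $(S_G)$.

The idea of extracting an infinite power of a finite simple group from an infinite congruence kernel is due to Rapinchuk, and is used in [PlR2] and [Lu]. We need such a power inside a quotient involving only finitely many primes. We obtain it from the action of a single local factor.

*Proof.* **Step 1.** *For finite $T\supseteq\mathcal A$, the group $E^T$ is topologically perfect and has no proper open subgroup of finite index.*

Let $L$ be a closed normal subgroup of $E$ with $LC=E^T$. We claim $L=E^T$. The map $E/L\to G_T$ has compact kernel $E^T/L$. So the preimage $\widetilde K$ of a compact open subgroup $K\le G_T$ is profinite and open, and $\mathbf G(k)\cap K$ is dense in it. By (F3), the map $\widetilde K\to K$ is injective. This proves the claim.

By (F1), $G^T$ has both asserted properties. So the claim applies to $L=\overline{[E^T,E^T]}$. Also, each open normal finite-index subgroup of $E^T$ maps onto $G^T$. Since $C$ is compact, so does the intersection of all these subgroups, and the claim applies to that intersection. This proves Step 1.

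Since $C$ is infinite, $C_1\ne1$. Choose an open normal subgroup $M$ of $C_1$ with $F=C_1/M$ simple, possibly of prime order. If $W$ is a sufficiently small compact open subgroup of $E$ normalized by $C$, then $[W,C_1]\le W\cap C_1\le M$. So the normalizer $\Sigma$ of $M$ in $E$ is open, and it acts on $F$ with open kernel.

**Step 2.** *For infinitely many $v$, the group $M$ has infinitely many $E_v$-conjugates.*

Suppose this number is finite for all $v$ outside a finite set $T\supseteq\mathcal A$. By (F1), $\Sigma\cap E_v$ maps onto $\mathbf G(k_v)$ for $v\notin T$. These local groups generate a dense subgroup of $G^T$, and the image of $\Sigma\cap E^T$ is open. So that image is all of $G^T$.

As $\Sigma\ge C_1$, it follows from (F2) that $\Sigma\cap E^T$ has finite index in $E^T$. By Step 1, $E^T$ normalizes $M$ and acts trivially on $F$. Thus the normal subgroup $N_0=\overline{[E^T,C_1]}$ of $E$ lies in $M$.

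Work modulo $N_0$. We have $[[C,E^T],E^T]=1$. By the three subgroups lemma and Step 1, $C$ is central in $E^T$. For $g\in E_T$, the map $x\mapsto[g,x]$ is then a continuous homomorphism from $E^T$ to the abelian group $C$, so it is trivial. Thus $E_T$ centralizes $E^T$, which contains $C$. It follows that $E=E_TE^T$ centralizes $C$ modulo $N_0$. This gives $C_1\le N_0\le M$, a contradiction.

**Step 3.** *Construction of a quotient with finite spectrum.*

Choose $v\notin\mathcal A$ as in Step 2, with residue characteristic $\ell$ not dividing $m=|F|\cdot|\mathrm{Aut}\,F|$. Let $I$ be the infinite set of $E_v$-conjugates of $M$, and put
$$N=\bigcap_{M'\in I}M',\qquad B=C_1/N\hookrightarrow\prod_{M'\in I}C_1/M'.$$
If $F$ is nonabelian, $B$ is the whole product. If $|F|=p$, then $B$ is an infinite elementary abelian pro-$p$ group.

We have
$$[E_v,E^v]\le C_1. \tag{2}$$
Indeed, commutation with an element of $E^v$ defines a homomorphism from the perfect group $E_v/C$ to the central subgroup $C/C_1$ of $E/C_1$.

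Since $C/C_1$ is finite, we can choose a compact open subgroup $U\le\Sigma$ with
$$U\cap C=C_1,\qquad U/C_1=\prod_wK_w\le\mathbf G(\mathbb A_S),$$
where $K_v$ is pro-$\ell$ and $K_w=\mathbf G(\mathcal O_w)$ for almost all $w$. The group $U\cap E_v$ permutes $I$, and by (2) the group $U\cap E^v$ normalizes each member of $I$. Hence $N$ is normal in $U$. Put $P=U/N$.

Choose a finite set $T\ni v$ such that every $w\notin T$ is good and satisfies $K_w=\mathbf G(\mathcal O_w)$ and $p_w\nmid m$. Let $P^T\le P$ be the preimage of $K^T=\prod_{w\notin T}K_w$, and let $Z$ be the centralizer of $B$ in $P^T$. Both are normal in $P$.

The group $P^T/Z$ embeds in $(\mathrm{Aut}\,F)^I$. By (F4), $K^T$ has no nontrivial quotient whose order involves only primes dividing $m$. So $Z$ maps onto $K^T$, with central kernel $Z\cap B$.

This kernel has a unique closed complement $L$ in $Z$. For nonabelian $F$ the kernel is trivial. For $|F|=p$ it is a product of copies of $\mathbb F_p$, and
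$$H^1(K^T,\mathbb F_p)=H^2(K^T,\mathbb F_p)=0$$
by (F4) and the Künneth formula. By uniqueness, $L$ is normal in $P$. The quotient $G=P/L$ fits into an exact sequence
$$1\to B\to G\to\prod_{w\in T}K_w\to1.$$
Each $K_w$ is virtually pro-$p_w$, so only finitely many primes divide $|G|$.

**Step 4.** *The group $G$ is rich.*

Suppose $F$ is nonabelian. Each simple factor of $B$ is locally normal, being the centralizer in $B$ of some $M'/N$. Any open normal subgroup of $G$ contains one of these factors, and a subgroup of prime order in that factor is a witness.

Suppose $|F|=p$, and let $\theta:C_1\to\mathbb F_p$ have kernel $M$. The Pontryagin dual $V$ of $B$ is spanned by the $E_v$-translates of $\theta$. The group $U\cap E^v$ preserves the line $\mathbb F_p\theta$, so by (2) it acts on $V$ by scalars. Since $K_v$ is pro-$\ell$ and $\ell\ne p$, Maschke's theorem writes $V$ as a direct sum of finite $K_v$-modules. These are $U$-invariant. Dually, $B=\prod_iB_i$ with each $B_i$ finite and normal in $G$.

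Assume an open normal subgroup $O\le G$ contains no witness. It contains almost all $B_i$, so it normalizes every subgroup of those $B_i$. Let $K'$ be the intersection of $K_v$ with the image of $O$ in $G/B$. Since $\ell\nmid p-1$, the group $K'$ acts trivially on those $B_i$. The remaining factors are finite and finite in number, so an open subgroup of $K'$ acts trivially on $B$.

The kernel of the action of $E_v$ on $V$ is therefore open and normal. It contains $C_1$, and by (F1) it maps onto $\mathbf G(k_v)$. So it has finite index in $E_v$, and $I$ is finite. This contradiction proves Step 4.

Finally, $\Gamma\cap U$ has finite index in $\Gamma$ and maps densely to an open subgroup of $G$. That subgroup is rich and has finite spectrum. Lemmas 3, 1 and 2 give a wild $\Gamma$-odometer with $\pi(\mathfrak G)$ finite. ∎

### 5.2. Proof of Theorem C

By Proposition 7, finiteness of $C$ is necessary for both $(S_G)$ and $(S_X)$.

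Assume $C$ is finite. Then an open normal subgroup of $\widehat\Gamma$ maps isomorphically onto an open subgroup of $\mathbf G(\mathbb A_S)$. For all large finite $T$, we may therefore regard the groups $K_w=\mathbf G(\mathcal O_w)$, $w\notin T$, and their product $K^T$ as normal subgroups of $\widehat\Gamma$.

The quotient $\widehat\Gamma/K^T$ is virtually a finite product of compact $p$-adic analytic groups, for various $p$. It has finite spectrum and finite rank [DDMS, Chapter 8]. By Theorem A,
$$X=\widehat\Gamma/D\ \text{ is stable whenever }K_w\le D\text{ for almost all }w. \tag{3}$$

If $\pi(\mathfrak G)$ is finite, then by (F4) the group $K_w$ acts trivially for almost all $w$. This proves part 1.

Now let $\pi=\pi(X)$ be finite. Consider a good place $w\notin T$ with $p_w\notin\pi$ and $K_w\not\le D$. Since $K_w$ is normal, $[K_w:K_w\cap D]$ divides $\xi(X)$. So $K_w\cap D$ contains a Sylow $p_w$-subgroup of $K_w$. It is thus the preimage of a proper subgroup of $\mathbf G(\mathbb F_w)$ containing a Sylow $p_w$-subgroup.

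By Tits' lemma [GLS, Theorem 2.6.7], such a subgroup lies in a proper parabolic subgroup. Hence some maximal parabolic subgroup $\mathbf P(\mathbb F_w)$ has index divisible only by primes in $\pi$.

By the Bruhat decomposition this index is $f(q_w)$, where
$$f(x)=\sum_y x^{\operatorname{length}(y)}.$$
Here $y$ runs over the Frobenius-fixed minimal coset representatives in the Weyl group modulo the Weyl group of $\mathbf P$. Only finitely many polynomials $f$ occur as $w$ varies. Each is monic of degree $\dim\mathbf G/\mathbf P$, with nonnegative integer coefficients and constant term $1$. Its linear coefficient is at most $1$, because the simple roots omitted by $\mathbf P$ form a single Frobenius orbit.

If $f$ has only one distinct complex root, it must be a power of $x+1$. The linear coefficient then forces $f=x+1$. So $\dim\mathbf G/\mathbf P=1$, and $\mathbf G$ has type $A_1$.

In all other types, $f$ has at least two distinct roots. By Siegel's theorem [Si], the largest prime factor of $f(n)$ then tends to infinity with $n$. So only finitely many $w$ have $K_w\not\le D$, and (3) proves part 2.

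In type $A_1$ the index is $q_w+1$, and the same argument shows that the conditions in part 3 are sufficient. Conversely, suppose there is an infinite set $J$ of places for which all prime factors of $q_w+1$ lie in a fixed finite set. After removing finitely many places from $J$, strong approximation shows that $\Gamma$ is dense in $\prod_{w\in J}\mathrm{SL}_2(\mathbb F_w)$. The odometer
$$X=\prod_{w\in J}\mathbb P^1(\mathbb F_w)$$
has $\pi(X)$ finite. Its point stabilizer is a product of Borel subgroups, each locally normal but not normal in its own factor. Every open subgroup contains almost all factors, so (W) holds and $X$ is wild. This proves part 3. ∎
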